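\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\saw}[1]{\Big(\!\Big(#1\Big)\!\Big)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title[Anti-self-dual orbifolds]{Anti-self-dual orbifolds with\\ arbitrary singularities}
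\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the index of the anti-self-dual deformation complex on every compact anti-self-dual orbifold. The singular set may contain curves and intersecting surfaces, and the local groups may be any finite subgroups of $\SO(4)$. The answer is expressed through Euler characteristics, self-intersection numbers and continued fractions. For compactifications of toric ALE scalar-flat K\"ahler orbifolds we also determine the deformation space as a representation of the torus. This gives the exact dimension of the moduli space near the Calderbank--Singer metrics and near the Bochner--K\"ahler metrics on weighted projective planes, answering two questions of Lock and Viaclovsky.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On an oriented Riemannian four-manifold $(M,g)$, the splitting $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$ divides the Weyl tensor into two parts $\mathcal W^\pm$, and $g$ is \emph{anti-self-dual} when $\mathcal W^+=0$. Deformations of such a conformal class are governed by the elliptic complex
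\begin{equation}\label{complex}
\Gamma(T^*M)\overset{\mathcal K}{\longrightarrow}\Gamma(S^2_0(T^*M))
\overset{\mathcal D}{\longrightarrow}\Gamma(S^2_0(\Lambda^2_+)),
\end{equation}
in which $\mathcal K$ is the conformal Killing operator and $\mathcal D$ is the linearization of $\mathcal W^+$. Write $H^0,H^1,H^2$ for its cohomology. On a compact manifold,
\begin{equation}\label{smooth}
\Ind(M,g)=\dim H^0-\dim H^1+\dim H^2=\tfrac12\big(15\chi(M)+29\tau(M)\big).
\end{equation}
When $H^2=0$, the moduli space $\mathcal M_g$ of anti-self-dual conformal classes near $[g]$ is modeled on the quotient of $H^1$ by the conformal group \cite{KK}. Its dimension is then $\dim H^1$ minus the dimension of a generic orbit.

The same deformation theory applies to orbifolds, but \eqref{smooth} acquires correction terms. Kawasaki's theorem \cite{Ka2} expresses these as sums over the elements of the local groups, and the problem is to evaluate the sums. Viaclovsky did so for singularities of ADE type \cite{Vi}. Lock and Viaclovsky treated isolated cyclic singularities in \cite{LV15}, all isolated singularities, group by group, in \cite{LV16}, and a cone angle $2\pi/p$ along a smoothly embedded surface in \cite{LV13}. These results do not allow singular surfaces that cross, that pass through points with a larger local group, or that meet along curves.

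In this paper no condition is placed on the singularities. Orbifolds are connected, oriented and effective, the local group $\Gamma_x$ at $x$ is any finite subgroup of $\SO(4)$, and $\chi(M)$, $\tau(M)$ refer to the underlying space. The statement of our main theorem requires some notation.

If a function $\phi$ on a compact polyhedron is constant on the open simplices $\sigma$ of a triangulation, put $\int\phi\,d\chi=\sum_\sigma(-1)^{\dim\sigma}\phi(\sigma)$. This is the sum of the values of $\phi$, weighted by the compactly supported Euler characteristics of its level sets. For a finite group $\Gamma\subset\SO(4)$, set
\begin{equation}
\kappa(\Gamma)=\dim(\RR^4)^\Gamma+\dim(\Lambda^2_+)^\Gamma-7 .
\end{equation}

A \emph{singular surface} of $M$ is a component $F$ of the set of points at which $\Gamma_x$ fixes exactly a plane. Along $F$ the local group is cyclic, of some order $n_F$. Let $\mathsf y$ be the Euler form of the normal bundle of $F$, computed in orbifold charts. An orientation of $F$ orients this bundle, so $\mathsf y$ is a density on $F$, and we define
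\begin{equation}
F\cdot F=n_F\int_F\mathsf y .
\end{equation}
This rational number does not depend on the metric, because $F$ is the generic part of a compact immersed $2$-orbifold. For a closed surface in a smooth underlying manifold it is the usual self-intersection number.

Finally, let $A\subset S^1\times S^1$ be a finite diagonal group acting on $\CC^2$. Let $n_1$ and $n_2$ be the orders of $A\cap(S^1\times 1)$ and $A\cap(1\times S^1)$. The image of $A$ under $(t_1,t_2)\mapsto(t_1^{n_1},t_2^{n_2})$ acts freely on $S^3$, so it is a cyclic group
\[
\Gamma_{(q,p)}=\big\langle\diag(e^{2\pi i/p},e^{2\pi iq/p})\big\rangle,\qquad 0\le q<p,\quad \gcd(q,p)=1 .
\]
If $p>1$, let $q'$ be the inverse of $q$ modulo $p$, and expand
\begin{equation}\label{cf}
\frac pq=e_1-\cfrac{1}{e_2-\cdots-\cfrac1{e_k}},\qquad e_i\ge2 .
\end{equation}
We write $(\!(a)\!)=a-\lfloor a\rfloor-\frac12$ for $a\notin\ZZ$, and $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed condition holds or fails.

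\begin{definition}\label{defrho}
Put $\delta(A)=0$ if $p=1$, and otherwise
\begin{equation}\label{delta}
\delta(A)=1+\sum_{i=1}^k(e_i-3)+[n_1>1]\saw{\frac{q'}p}+[n_2>1]\saw{\frac qp}.
\end{equation}
Let $\Gr\cong S^2\times S^2$ be the Grassmannian of oriented planes in $\RR^4$. For any finite $\Gamma\subset\SO(4)$, the stabilizer $\Gamma_P$ of $P\in\Gr$ acts diagonally on $P\oplus P^\perp=\CC^2$, and we put
\begin{equation}\label{rho}
\rho(\Gamma)=\int_{\Gr/\Gamma}\delta(\Gamma_P)\,d\chi .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $(M,g)$ be any compact anti-self-dual orbifold. Then
\begin{equation}\label{mainformula}
\begin{split}
\Ind(M,g)={}&\frac12\big(15\chi(M)+29\tau(M)\big)+\int_M\kappa(\Gamma_x)\,d\chi\\
&-4\sum_FF\cdot F+\sum_x\rho(\Gamma_x).
\end{split}
\end{equation}
The first sum is over the singular surfaces. The second is over the finitely many points at which $\Gamma_x$ fixes no nonzero vector.
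\end{theorem}

We will see that $\rho(A)=4\delta(A)$ for diagonal groups, so the theorem of \cite{LV15} is the case of isolated cyclic points. Since $\kappa=-4$ along a singular surface, the theorem of \cite{LV13} is the case of a smooth singular surface. Neither the statement nor the proof uses the classification of the finite subgroups of $\SO(4)$.

An isolated singularity contributes $N(\Gamma)=\kappa(\Gamma)+\rho(\Gamma)$. Here Theorem~\ref{main} replaces the tables of \cite{LV16} by one formula, which shows that the cyclic formula of \cite{LV15} holds for all complex quotient singularities.

\begin{corollary}\label{isolated}
Let $\Gamma\subset\U(2)$ be nontrivial and act freely on $S^3$. Let $-e_1,\dots,-e_k$ be the self-intersection numbers of the exceptional curves in the minimal resolution of $\CC^2/\Gamma$. Then $\rho(\Gamma)=4+4\sum_i(e_i-3)$, and so
\[
N(\Gamma)=\begin{cases}\sum_{i=1}^k4e_i-12k-2&\text{if }\Gamma\not\subset\SU(2),\\[2pt]
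-4k&\text{if }\Gamma\subset\SU(2).\end{cases}
\]
\end{corollary}

\begin{remark}
Every other group acting freely on $S^3$ is an orientation-reversing conjugate $\overline\Gamma$ of one of these, and $\rho(\overline\Gamma)=-\rho(\Gamma)$. For non-cyclic $\Gamma$ it follows that $N(\Gamma)+N(\overline\Gamma)$ is $-11$ if $\Gamma\subset\SU(2)$, and $-13$ otherwise. The round orbifold $S^4/\Gamma$, whose index is $4$ or $2$ respectively, confirms these values. Different constants are printed for this relation in the January 2015 preprint of \cite{LV16}.
\end{remark}

\subsection{Asymptotically locally Euclidean spaces}
To pass from the index to the moduli space one needs to know $H^2$, and the action of the conformal group on $H^1$. LeBrun and Maskit showed that $H^2=0$ for the conformal compactification of a smooth ALE scalar-flat K\"ahler surface \cite[Theorem 4.2]{LM}; see also \cite[Section 8]{KS}. We adapt their argument to allow arbitrary singularities, including surfaces that run out to infinity.

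\begin{theorem}\label{vanish}
Let $(M,g)$ be a compact anti-self-dual orbifold and let $x\in M$. Suppose that on $X=M\setminus\{x\}$ the conformal class contains a complete K\"ahler metric $g_X$ inducing the given orientation. Then $H^2=0$.
\end{theorem}

In particular, LeBrun's hyperbolic monopole metrics with cone angle $2\pi/p$ are unobstructed, as was expected in \cite{LV13}; see Remark~\ref{monopole}.

We call $(M,g)$ a \emph{Joyce orbifold} if, in addition, a $2$-torus $T=\ft/\Lambda$ acts isometrically on $M$, fixes $x$, and makes $X$ a toric K\"ahler orbifold with proper moment map. Such metrics come from the construction of Joyce \cite{Jo}. By Wright's classification \cite{Wr}, they account for all compact anti-self-dual orbifolds with a $2$-torus of isometries and positive orbifold Euler characteristic.

Let $v_1,\dots,v_n\in\Lambda$ be the primitive inward normals to the moment polygon of $X$, in counterclockwise order, each multiplied by the order of the local group along its edge. Setting $v_{i+n}=-v_i$ gives a cyclic sequence of $2n$ vectors that goes once around the origin. A nonzero weight $m\in\Lambda^*$ determines the cyclic sequence of integers
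\[
a_i=\langle m,v_i\rangle,\qquad i\in\ZZ/2n .
\]
A \emph{run} is a maximal block of consecutive terms equal to $1$. Give a run of length $\ell$ the value
\begin{equation}\label{value}
\begin{cases}
\ell+1&\text{if both adjacent terms exceed $1$},\\
\ell-1&\text{if exactly one of them does},\\
\max(\ell-3,0)&\text{if neither does}.
\end{cases}
\end{equation}
Let $\mu(m)$ be the sum of the values of all the runs, and put $\mu(0)=\max(n-3,0)$.

\begin{theorem}\label{weights}
On a Joyce orbifold, each weight $m\in\Lambda^*$ occurs in $H^1\otimes\CC$ with multiplicity exactly $\mu(m)$. If $n\ge4$, then $H^0=\ft$ and
\[
\dim\mathcal M_g=\sum_m\mu(m)-\operatorname{rank}\{m:\mu(m)>0\}.
\]
\end{theorem}

Honda used twistor theory to compute this representation for LeBrun's toric metrics on connected sums of projective planes \cite{Ho1} and for LeBrun's negative mass metrics \cite{Ho3}. He studied circle-equivariant deformations of the smooth Joyce metrics in \cite{Ho2}. Weights with some $a_i=1$ also govern the deformations of toric complex surfaces \cite{Il}. For the moduli of scalar-flat K\"ahler ALE metrics, see \cite{HV}.

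Our first application is to the toric ALE metrics of Calderbank and Singer \cite{CS} on the minimal resolution of $\CC^2/\Gamma_{(q,p)}$. The dimension of $\mathcal M_g$ is known for $q=1$ and $q=p-1$; see \cite{Ho3,LV15}. In the remaining cases Lock and Viaclovsky obtained a lower bound, and left open the action of $T$ on $H^1$. Theorem~\ref{weights} gives this action, and shows that their bound is always attained.

\begin{theorem}\label{CSthm}
Let $(M,g)$ be the conformal compactification of a Calderbank--Singer space with group $\Gamma_{(q,p)}$ at infinity, where $1<q<p-1$. Then $T$ acts on $H^1$ with finite kernel, and, with $k$ and $e_i$ as in \eqref{cf},
\[
\dim\mathcal M_g=\sum_{i=1}^k4e_i-5k-5 .
\]
\end{theorem}

\subsection{Weighted projective spaces}
The weighted projective plane $\CP^2_{(r,q,p)}$ carries Bryant's Bochner--K\"ahler metric \cite{Bry}, which is anti-self-dual for the reversed orientation. For pairwise coprime weights its index was computed in \cite{LV15}, where the action of $T$ on $H^1$ was again left as a problem. We solve this problem, and we do not need the weights to be pairwise coprime.

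\begin{theorem}\label{WPthm}
Let $1\le r<q<p$ with $\gcd(r,q,p)=1$, and let $g$ be the Bochner--K\"ahler metric on $\overline{\CP}{}^2_{(r,q,p)}$. Let $D$ be the number of solutions of
\begin{equation}\label{frob}
ar+bq=p
\end{equation}
in positive integers $a,b$. Let $\epsilon$ be the number of solutions with $a=1$ plus the number with $b=1$. Then $H^0=\ft$, $H^2=0$, $\dim H^1=4D-2\epsilon$, and
\[
\dim\mathcal M_g=\begin{cases}0&\text{if }p=q+r,\\
4D-2\epsilon-\min(D,2)&\text{otherwise}.\end{cases}
\]
In particular, $[g]$ admits nontrivial deformations if and only if $D\geq1$ and $p\neq q+r$.
\end{theorem}

For pairwise coprime weights with $r>1$ and $p>q+r$, the lower bound of \cite{LV15} equals $4D-2\epsilon-2$. It is therefore sharp exactly when $D\ge2$. For example, it is $0$ for the weights $(3,7,13)$, whereas the moduli space has dimension $1$.

\subsection{Outline of paper}
In Section~\ref{sec2} we apply Kawasaki's theorem and reduce the index to topological terms and the average of one function over each local group. Section~\ref{sec3} evaluates this average, proving Theorem~\ref{main} and Corollary~\ref{isolated}. Theorem~\ref{vanish} is proved in Section~\ref{sec4}, and Theorem~\ref{weights} in Section~\ref{sec5}. The two applications occupy Sections~\ref{sec6} and~\ref{sec7}.

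\section{The orbifold index}\label{sec2}

\subsection{Kawasaki's theorem}
Consider an elliptic complex whose bundles are associated to representations $E_j$ of $\SO(4)$, and whose symbol is $\SO(4)$-equivariant. For $t=\diag(t_1,t_2)$ define the rational function
\[
L(t_1,t_2)=\frac{\sum_j(-1)^j\tr(t|E_j)}{(2-t_1-t_1^{-1})(2-t_2-t_2^{-1})}.
\]
Cover $M$ by charts $U_\alpha/\Gamma_\alpha$, with a subordinate partition of unity $\phi_\alpha$. Kawasaki's theorem \cite{Ka2} states that the index is
\begin{equation}\label{kawasaki}
\sum_\alpha\frac1{|\Gamma_\alpha|}\sum_{\gamma\in\Gamma_\alpha}\int_{U_\alpha^\gamma}\phi_\alpha\,I_\gamma ,
\end{equation}
where $I_\gamma$ is the integrand of the equivariant index theorem \cite{AS}. The fixed set of an element of $\SO(4)$ has dimension $4$, $2$ or $0$, so there are three cases.
\begin{itemize}
\item For $\gamma=1$, $I_\gamma$ is the Atiyah--Singer integrand.
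\item On a fixed surface with normal rotation angle $\theta$, $I_\gamma$ is the degree two part of $\mathsf x\,L(e^{\mathsf x},e^{i\theta+\mathsf y})$. Here $\mathsf x$ and $\mathsf y$ are the Euler forms of the tangent and normal bundles.
\item At an isolated fixed point where $\gamma=\diag(t_1,t_2)$, we have $I_\gamma=L(t_1,t_2)$.
\end{itemize}
Put
\[
c(t)=\frac{1+t}{1-t},\qquad u(t)=t-t^{-1},\qquad c_j=c(t_j),\qquad u_j=u(t_j).
\]
The de Rham complex has $L=1$ and index $\chi(M)$. The signature complex has $L=c_1c_2$ and index $\tau(M)$ \cite{Ka1}.

\subsection{Equivariant Chern character}
From now on $L$ denotes the function attached to \eqref{complex}. It was computed in trigonometric form in \cite{LV15}. We need the following arrangement of it.

\begin{proposition}\label{Lprop}
Let $\psi(\gamma)=\tr(\gamma|\RR^4)+\tr(\gamma|\Lambda^2_+)-7$. Then
\begin{equation}\label{L}
L=\tfrac52c_1c_2-u_1c_2-u_2c_1+\psi+\tfrac{15}2 .
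\end{equation}
\end{proposition}

\begin{proof}
Put $k_j=t_j+t_j^{-1}$ and $\lambda_\pm=\frac12(k_1k_2\pm u_1u_2)$. The characters of $\RR^4$, $\Lambda^2_\pm$ and $S^2_0(\Lambda^2_+)$ are $k_1+k_2$, $1+\lambda_\pm$ and $\lambda_+^2+\lambda_+-1$. Since $S^2_0(\RR^4)=\Lambda^2_+\otimes\Lambda^2_-$, the numerator of $L$ is
\[
k_1+k_2-2-\lambda_-+\lambda_+(\lambda_+-\lambda_-)=-\tfrac12(2-k_1)(2-k_2)+(\lambda_++\tfrac12)u_1u_2 .
\]
We have $c_j(2-k_j)=u_j$, so $L=-\frac12+(\lambda_++\frac12)c_1c_2$. Now multiply
\[
\lambda_+-2=\tfrac12(k_1-2)(k_2-2)+(k_1-2)+(k_2-2)+\tfrac12u_1u_2
\]
by $c_1c_2$, and use also $c_ju_j=-(k_j+2)$. This gives
\[
(\lambda_+-2)c_1c_2=\lambda_++k_1+k_2+2-u_1c_2-u_2c_1 .
\]
As $\psi=k_1+k_2+\lambda_+-6$, formula \eqref{L} follows.
\end{proof}

\subsection{The index}
Define
\begin{equation}\label{f}
\begin{split}
f&=-12c_1c_2-u_1c_2-u_2c_1\\
&=12\cot\tfrac{\theta_1}2\cot\tfrac{\theta_2}2+2\sin\theta_1\cot\tfrac{\theta_2}2+2\sin\theta_2\cot\tfrac{\theta_1}2,
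\end{split}
\end{equation}
where $t_j=e^{i\theta_j}$. With the convention $c(1)=0$, this is a class function on $\SO(4)$ which vanishes on every element with a nonzero fixed vector. Let $\bar f(\Gamma)$ be its average over a finite group $\Gamma$.

\begin{proposition}\label{reduce}
Formula \eqref{mainformula} holds with $\bar f(\Gamma_x)$ in place of $\rho(\Gamma_x)$.
\end{proposition}

\begin{proof}
Apply \eqref{kawasaki} to the three complexes above, and form the difference $\Ind-\frac{15}2\chi-\frac{29}2\tau$. The integrands for $\gamma=1$ are universal polynomials in the Euler and Pontryagin forms, and they cancel by \eqref{smooth}. By Proposition~\ref{Lprop}, the other integrands are those attached to the rational function
\[
L-\tfrac{15}2-\tfrac{29}2c_1c_2=\psi+f .
\]
We treat $\psi$ and $f$ separately.

The integrand attached to $\psi$ is $\psi(\gamma)$ times the Euler form of $U_\alpha^\gamma$, the Euler form of a point being $1$. Since $\psi(1)=0$, we may use this description for $\gamma=1$ also. The sum \eqref{kawasaki} is then an integral over the inertia orbifold, whose points are the pairs consisting of $x\in M$ and a conjugacy class $(\gamma)$ of $\Gamma_x$. The local group at such a pair is the centralizer $C(\gamma)$, and $\psi$ is constant on each component.

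Triangulate $M$ so that the local group is a constant $\Gamma_\sigma$ on each open simplex $\sigma$. Over $\sigma$, the inertia orbifold has one simplex for each conjugacy class of $\Gamma_\sigma$. By Satake's Gauss--Bonnet theorem \cite{Sa}, the contribution of $\psi$ is
\begin{align*}
\sum_\sigma(-1)^{\dim\sigma}\sum_{(\gamma)}\frac{\psi(\gamma)}{|C(\gamma)|}
&=\sum_\sigma\frac{(-1)^{\dim\sigma}}{|\Gamma_\sigma|}\sum_{\gamma\in\Gamma_\sigma}\psi(\gamma)
=\int_M\kappa(\Gamma_x)\,d\chi ,
\end{align*}
because the average of a character is the dimension of the invariant subspace.

The isolated fixed points of $f$ contribute $\sum_x\bar f(\Gamma_x)$. On a fixed surface we have $\mathsf x\,c(e^{\mathsf x})=-2$ and $\mathsf x\,u(e^{\mathsf x})=0$ modulo $\mathsf x^2$. The integrand attached to $f$ is therefore the degree two part of $24c(e^{i\theta+\mathsf y})+2u(e^{i\theta+\mathsf y})$, namely
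\[
\big(-12\csc^2\tfrac\theta2+4\cos\theta\big)\,\mathsf y .
\]
Apart from a set of measure zero, the fixed surfaces lie over the singular surfaces $F$. A point of $F$ in the chart $U_\alpha/\Gamma_\alpha$ has $|\Gamma_\alpha|/n_F$ preimages, and each is fixed by the rotations through the angles $2\pi j/n_F$. For $n\ge2$,
\[
\frac1n\sum_{j=1}^{n-1}\Big(-12\csc^2\frac{\pi j}n+4\cos\frac{2\pi j}n\Big)=\frac{-4(n^2-1)-4}{n}=-4n .
\]
Hence $F$ contributes $-4n_F\int_F\mathsf y=-4F\cdot F$.
\end{proof}

\section{Explicit formula for the local term}\label{sec3}

\subsection{Diagonal groups}
Let $s(q,p)=\frac1{4p}\sum_{j=1}^{p-1}\cot\frac{\pi j}p\cot\frac{\pi qj}p$ be the Dedekind sum. For $p>1$ we use two known identities:
\begin{gather}
\frac1{2p}\sum_{j=1}^{p-1}\sin\frac{2\pi qj}p\cot\frac{\pi j}p=-\saw{\frac qp},\label{eis}\\
12s(q,p)=\sum_{i=1}^k(e_i-3)+\frac{q+q'}p .\label{ded}
\end{gather}
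The first is Eisenstein's. For both, see \cite{LV15} and \cite[Section 3]{LV16}.

\begin{proposition}\label{diagonal}
For every finite diagonal group $A$ we have $\bar f(A)=4\delta(A)$.
\end{proposition}

\begin{proof}
As $\zeta$ ranges over the $n$th roots of unity, the average of $c(\zeta t)$ is $c(t^n)$. For $t^n\neq1$ this is a partial fraction expansion. For $t^n=1$ both sides vanish, since $c(t^{-1})=-c(t)$. The average of $u(\zeta t)$ is $[n=1]\,u(t)$.

The kernel of $A\to\Gamma_{(q,p)}$ is $\ZZ_{n_1}\times\ZZ_{n_2}$. Averaging over it first, we find that $\bar f(A)$ is the average over $\Gamma_{(q,p)}$ of
\[
-12c_1c_2-[n_1=1]\,u_1c_2-[n_2=1]\,u_2c_1 .
\]
This is zero if $p=1$. If $p>1$, then by \eqref{eis} it equals
\[
48s(q,p)-4[n_1=1]\saw{\frac{q'}p}-4[n_2=1]\saw{\frac qp},
\]
which is $4\delta(A)$ by \eqref{ded}.
\end{proof}

\subsection{Arbitrary groups}
We reduce to diagonal groups by counting fixed points on a flag manifold. This is the device behind Snaith's explicit Brauer induction \cite{Sn}.

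\begin{lemma}\label{brauer}
Let a finite group $\Gamma\subset\SO(4)$ act smoothly on a compact manifold $Y$, and suppose that $\chi(Y^\gamma)=\chi_0$ for every $\gamma\in\Gamma$. Then
\[
\chi_0\,\bar f(\Gamma)=\int_{Y/\Gamma}\bar f(\Gamma_y)\,d\chi .
\]
\end{lemma}

\begin{proof}
Choose an invariant triangulation that descends to $Y/\Gamma$, and in which the stabilizer $\Gamma_\sigma$ of each simplex fixes it pointwise. Then
\[
\chi_0\sum_{\gamma\in\Gamma}f(\gamma)=\sum_\sigma(-1)^{\dim\sigma}\sum_{\gamma\in\Gamma_\sigma}f(\gamma)
=\sum_\sigma(-1)^{\dim\sigma}|\Gamma_\sigma|\,\bar f(\Gamma_\sigma).
\]
Divide by $|\Gamma|$, and note that the orbit of $\sigma$ has $|\Gamma|/|\Gamma_\sigma|$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An element of $\SO(4)$ acts on $\Gr=S^2\times S^2$ by a rotation of each factor, so its fixed set has Euler characteristic $4$. Lemma~\ref{brauer} and Proposition~\ref{diagonal} give
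\[
4\bar f(\Gamma)=\int_{\Gr/\Gamma}4\delta(\Gamma_P)\,d\chi=4\rho(\Gamma).
\]
Thus $\bar f=\rho$, and the theorem follows from Proposition~\ref{reduce}.
\end{proof}

Reversing the orientation replaces $\theta_2$ by $-\theta_2$ in \eqref{f}, so $\rho(\overline\Gamma)=-\rho(\Gamma)$.

\begin{example}
Let $\Gamma$ be generated by the binary tetrahedral group, in the factor of $\SO(4)$ that acts on $\Lambda^2_+$, and the binary octahedral group, in the other factor. This group preserves no Hopf fibration. The quotient $\Gr/\Gamma$ is a product of two spheres, with cone points of orders $(2,3,3)$ and $(2,3,4)$. At a pair of points of orders $a$ and $b$, the stabilizer is generated by $\diag(e^{\pi i/a},e^{\pi i/a})$ and $\diag(e^{\pi i/b},e^{-\pi i/b})$. Its invariant $\delta$ is
\[
\begin{array}{c|cccc}
&b=1&b=2&b=3&b=4\\\hline
a=1&0&-2&-4&-6\\
a=2&2&0&0&-3/2\\
a=3&4&0&0&2
\end{array}
\]
In each sphere the points of order $1$ form a set of Euler characteristic $-1$. Summing row by row gives $\rho(\Gamma)=12-\frac72+2(-2)=\frac92$.
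\end{example}

\subsection{Isolated singularities}
\begin{proof}[Proof of Corollary \ref{isolated}]
We have $\kappa(\Gamma)=-4$ if $\Gamma\subset\SU(2)$ and $\kappa(\Gamma)=-6$ otherwise, so it suffices to compute $\rho$. The cyclic case is Proposition~\ref{diagonal}.

Suppose $\Gamma$ is not cyclic. Let $Z$ be its subgroup of scalars, of order $z$. Then $G=\Gamma/Z\subset\SO(3)$ is not cyclic. It has three exceptional orbits on $\CP^1$, through lines $\ell_1,\ell_2,\ell_3$, whose orders $\alpha_i$ satisfy $\sum1/\alpha_i=1+2/|G|$. Since $|G|$ is even, $\Gamma$ contains an involution, which must be $-1$. Hence $z\geq2$ and $\delta(Z)=z-2$. Let $\Gamma_i$ be the cyclic stabilizer of $\ell_i$. Lemma~\ref{brauer} with $Y=\CP^1$ gives
\begin{equation}\label{three}
\rho(\Gamma)=2\big(\delta(\Gamma_1)+\delta(\Gamma_2)+\delta(\Gamma_3)-z+2\big).
\end{equation}

The minimal resolution of $\CC^2/\Gamma$ is obtained by blowing up the origin, dividing by $\Gamma$, and resolving the three cyclic singularities on the exceptional curve \cite{Bri}. It consists of a central curve of self-intersection $-b$ and three chains. If the $i$th chain, read from the center, is the continued fraction of $\alpha_i/\beta_i$, then
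\[
b=\frac z{|G|}+\sum_i\frac{\beta_i}{\alpha_i}.
\]
Let $S_i$ be the sum of the numbers $e-3$ over the $i$th chain.

The line $\ell_i^\perp$ lies in the orbit of some $\ell_{i^*}$, and $i\mapsto i^*$ is a permutation. Applied to $\Gamma_i$, the same procedure joins the chains $i$ and $i^*$ by a central curve of self-intersection $-b_i$, where
\[
b_i=\frac z{\alpha_i}+\frac{\beta_i}{\alpha_i}+\frac{\beta_{i^*}}{\alpha_{i^*}},\qquad\text{so that}\qquad\sum_ib_i=z+2b .
\]
This toric resolution of $\CC^2/\Gamma_i$ need not be minimal. However, if $\Gamma_i=\Gamma_{(q,p)}$, the end curves of the minimal resolution correspond to the rays through $(1,q)/p$ and $(q',1)/p$. These lie on opposite sides of the diagonal ray, which corresponds to the central curve, so they are the end curves of our resolution too. Ours is thus obtained from the minimal one by blowing up nodes of the exceptional chain, which does not change $\sum(e-3)$. Therefore $\delta(\Gamma_i)=S_i+S_{i^*}+b_i-2$, and \eqref{three} becomes
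\[
\rho(\Gamma)=4\big(S_1+S_2+S_3+(b-3)+1\big).\qedhere
\]
\end{proof}

\section{Vanishing of the obstruction space}\label{sec4}

Let $M$, $x$ and $g_X=G^2g$ be as in Theorem~\ref{vanish}. A K\"ahler metric with K\"ahler form $\omega$ and scalar curvature $R$ has
\begin{equation}\label{W}
\mathcal W^+=\frac R{12}(3\Pi-\mathrm{Id}),
\end{equation}
where $\Pi$ is the orthogonal projection onto $\omega$. So $g_X$ is scalar-flat, and $G$ is a positive solution of the conformal Laplace equation on $X$. In a chart centered at $x$, B\^ocher's theorem writes $G$ as a multiple of a fundamental solution plus a smooth function. The multiple is positive by completeness. After rescaling, $g_X$ is therefore ALE of order $1$ in inverted normal coordinates, with radius $r=1/\mathrm{dist}_g(x,\cdot)$. In particular
\begin{equation}\label{ALE}
|Rm|=O(r^{-3}),\qquad\nabla^2r=r^{-1}(g_X-dr^2)+O(r^{-2}).
\end{equation}
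In the rest of this section all operators and norms are those of $g_X$.

\begin{lemma}\label{hol}
A holomorphic tensor field $\xi$ on $X$ with $|\xi|=O(r^{-1})$ is zero.
\end{lemma}

\begin{proof}
Suppose not, and work on the smooth cover of the end given by the chart at $x$. By analytic continuation, $\xi$ does not vanish identically on any set $\{r\ge r_0\}$. The function $\phi=\log|\xi|^2+\log r$ tends to $-\infty$, so it has a maximum on this set, at a point $y$ with $\xi(y)\ne0$. Whether or not $y$ is on the boundary, there is $\lambda\ge0$ such that, at $y$, $d(\phi+\lambda r)=0$ and $\nabla^2(\phi+\lambda r)\le0$ on $\ker dr$.

Take the trace of this Hessian over the complex line contained in $\ker dr$. Since $\xi$ is holomorphic, $\log|\xi|^2$ contributes at least $-C|Rm|$. By \eqref{ALE}, $\log r$ contributes $2r^{-2}+O(r^{-3})$, and $\lambda r$ makes a nonnegative contribution. The trace is thus positive when $r_0$ is large, a contradiction.
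\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
We follow the scheme of \cite{LM}. An element of $H^2$ is represented by a smooth section $Z$ of $S^2_0(\Lambda^2_+)$ on $M$ with $\mathcal D^*Z=0$. This equation is conformally invariant when $Z$ is viewed as a $(1,3)$-tensor. It therefore holds for $g_X$, and $|\nabla^jZ|=O(r^{-4-j})$. This decay justifies each integration by parts below.

Up to a constant factor, $(\mathcal D^*Z)_{ij}=(\nabla^k\nabla^l+\frac12Ric^{kl})Z_{ikjl}$. Regard $Z$ as a self-dual $2$-form with values in $\Lambda^2_+$, and identify $S^2_0(T^*X)$ with $\Lambda^2_-\otimes\Lambda^2_+$. The equation then reads
\begin{equation}\label{adjoint}
d^-d^*Z+c_0\,E\circ Z=0,
\end{equation}
where $c_0$ is a universal constant and $E:\Lambda^2_+\to\Lambda^2_-$ is the trace-free Ricci tensor. For a K\"ahler metric, $E$ annihilates $\omega^\perp$. Write
\[
Z(\omega)=\phi\,\omega+\alpha,\qquad\alpha\perp\omega .
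\]

First we show that $\phi=0$. For a compactly supported real function $w$, consider the K\"ahler metrics $\omega+ti\partial\bar\partial w$. The derivative of their scalar curvature at $t=0$ is a nonzero multiple of $\mathcal Lw$, where $\mathcal L=(\bar\partial\nabla^{1,0})^*\bar\partial\nabla^{1,0}$ is the Lichnerowicz operator. This operator is real because $R$ is constant. By \eqref{W}, the image of $\mathcal D$ contains $(\mathcal Lw)(3\Pi-\mathrm{Id})$. Pairing with $Z$ gives $\int\phi\,\mathcal Lw=0$, so $\mathcal L\phi=0$. Integrating by parts shows that $\nabla^{1,0}\phi$ is holomorphic. By Lemma~\ref{hol}, $\phi$ is constant, and hence zero.

Next, evaluate \eqref{adjoint} on the parallel form $\omega$. This gives $d^-\beta=0$ for $\beta=d^*\alpha$. Since $\int d\beta\wedge d\beta=0$, we get $d\beta=0$, and then $\int|\beta|^2=\int\langle\alpha,d\beta\rangle=0$. So the self-dual form $\alpha$ is coclosed, hence closed, and its $(2,0)$-part is holomorphic. By Lemma~\ref{hol}, $\alpha=0$.

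Now $Z(\omega)=0$, so $E\circ Z=0$ and $Z=\zeta+\bar\zeta$, where $\zeta$ is a $(2,0)$-form with values in the canonical bundle $K$. The splitting $\Lambda^2_+\otimes\CC=\CC\omega\oplus K\oplus\overline K$ is parallel, so \eqref{adjoint} gives $d^-\eta=0$ for the $K$-valued $(1,0)$-form $\eta=d^*\zeta=\partial^*\zeta$. This says that the primitive part of $\bar\partial\eta$ vanishes. By the K\"ahler identities, the trace of $\bar\partial\eta$ is a multiple of $\partial^*\partial^*\zeta=0$. Thus $\eta$ is holomorphic, and vanishes by Lemma~\ref{hol}. As $\zeta$ is self-dual, it follows that $\bar\partial\zeta=0$. A last application of the lemma gives $\zeta=0$.
\end{proof}

\begin{remark}\label{monopole}
The hyperbolic monopole metrics with cone angle $2\pi/p$ are built from the function $V=p+\sum G_i$, where the $G_i$ are Green's functions of hyperbolic $3$-space \cite{LV13}. In the upper half-space model, with height $z$, the conformal class contains LeBrun's K\"ahler metric \cite{Le}
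\[
V(dx^2+dy^2+dz^2)+z^2V^{-1}\theta^2,
\]
where $\theta$ is the monopole connection. This is a complete orbifold metric on the complement of one point of the singular sphere, so Theorem~\ref{vanish} applies.
\end{remark}

\section{Equivariant index on Joyce orbifolds}\label{sec5}

Let $M$ be a Joyce orbifold. The quotient $M/T$ is a polygon with $n$ edges. Its vertices are the fixed points $x_1,\dots,x_n$, where $x_i$ joins the edges with normals $v_i$ and $v_{i+1}$, and $x_n=x$. At $x_i$ there is a chart $\CC^2/\Gamma_i$ in which $v_i$ and $v_{i+1}$ generate the rotations of the two coordinates. The standard torus of this chart is
\[
T_i=\ft/(\ZZ v_i+\ZZ v_{i+1}),
\]
and $T=T_i/\Gamma_i$. The weight $m$ pulls back to the character $t_1^{a_i}t_2^{a_{i+1}}$ of $T_i$.

For $i<n$ this chart is holomorphic, hence positively oriented. The orientation that such a chart induces on $M$ depends only on the cyclic order of the edges and the sign of $\det(v_i,v_{i+1})$. Since $\det(v_n,-v_1)>0$, the chart at $x_n$ is positively oriented as well.

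\subsection{The equivariant index}
Write $H^j_m$ for the weight spaces of $H^j\otimes\CC$. By Theorem~\ref{vanish} we have $H^2=0$, so $m$ occurs in the equivariant index with multiplicity
\[
I(m)=\dim H^0_m-\dim H^1_m .
\]

\begin{proposition}\label{eqindex}
We have $I(0)=5-n$. For $m\ne0$, $-I(m)$ is a sum over the runs, in which a run of length $\ell$ contributes $\ell+1$, $\ell-1$ or $\ell-3$ in the three cases of \eqref{value}.
\end{proposition}

\begin{proof}
The orbifold Atiyah--Bott formula \cite{Ve} states that, for generic $t\in T$,
\begin{equation}\label{AB}
\sum_mI(m)\,t^m=\sum_{i=1}^n\frac1{|\Gamma_i|}\sum_{\substack{(t_1,t_2)\in T_i\\ (t_1,t_2)\mapsto t}}L(t_1,t_2).
\end{equation}
This is an identity of rational functions on the complexified torus. Choose $\xi\in\ft$ parallel to no $v_i$, and put $\sigma_i=\sgn\det(v_i,\xi)$. We expand \eqref{AB} in Laurent series on the translate of $T$ on which $|t^m|=e^{-\langle m,\xi\rangle}$. At $x_i$, we have $|t_1|<1$ exactly when $\sigma_{i+1}=-1$, and $|t_2|<1$ exactly when $\sigma_i=1$. Hence
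\[
c_1=\sum_{a\in\ZZ}(\sgn a-\sigma_{i+1})\,t_1^a,\qquad c_2=\sum_{a\in\ZZ}(\sgn a+\sigma_i)\,t_2^a .
\]
Averaging over $\Gamma_i$ retains precisely the monomials that are characters of $T$.

Put $A_i=\sgn a_i$ and $\varepsilon_i=[\,|a_i|=1\,]\,a_i$. Let $P(a,b)$ be the coefficient of $t_1^at_2^b$ in $\psi+\frac{15}2$. It equals $\frac32$ at $(0,0)$, equals $1$ at $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$, and is zero elsewhere. By \eqref{L},
\begin{align*}
I(m)=\sum_{i=1}^n\Big\{&\tfrac52(A_i-\sigma_{i+1})(A_{i+1}+\sigma_i)-\varepsilon_i(A_{i+1}+\sigma_i)\\
&-\varepsilon_{i+1}(A_i-\sigma_{i+1})+P(a_i,a_{i+1})\Big\}.
\end{align*}
The sequences $A_i$, $\varepsilon_i$ and $\sigma_i$ all change sign under $i\mapsto i+n$. The terms linear in $\sigma$ therefore telescope to zero. Also, $\sigma_i$ changes sign once in a half-turn, so $\sum_{i=1}^n\sigma_i\sigma_{i+1}=n-2$. This leaves
\begin{equation}\label{I}
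I(m)=\frac52\Big(\sum_{i=1}^nA_iA_{i+1}-n+2\Big)-\sum_{i=1}^n\varepsilon_i(A_{i-1}+A_{i+1})+\sum_{i=1}^nP(a_i,a_{i+1}).
\end{equation}
For $m=0$ this is $-\frac52(n-2)+\frac32n=5-n$.

For $m\neq0$, the sequence $A_i$ changes sign once in a half-turn, passing through at most one zero. Whether or not a zero occurs, $\sum A_iA_{i+1}=n-2$, so the first term of \eqref{I} vanishes. Assign each nonzero $P(a_i,a_{i+1})$ to its entry of modulus one, sharing it equally if there are two. Using $a_{i+n}=-a_i$, we obtain
\[
-I(m)=\sum_{\substack{i\in\ZZ/2n\\a_i=1}}\big(w(a_{i-1})+w(a_{i+1})\big),\qquad
w(b)=\begin{cases}1&b\ge2,\\ \frac12&b=1,\\-1&b\le0.\end{cases}
\]
A run of length $\ell$ thus contributes $\ell-1$ from its interior, and $\pm1$ from each end.
\end{proof}

\subsection{Conformal Killing fields}
Call $m\ne0$ \emph{small} if $|a_i|\le1$ for all $i$. The positive terms of the sequence $(a_i)$ always form one block, of length $n-1$ or $n$. So a run with no adjacent term exceeding $1$ occurs exactly when $m$ is small. In that case it is the only run, and its length $\ell$ is at least $n-1$.

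\begin{proposition}\label{H0}
If $m\neq0$ is not small, then $H^0_m=0$. If $m$ is small, then $\dim H^0_m=\max(3-\ell,0)$. The dimension of $H^0_0$ is $3$ for $n=2$, and $2$ for $n\geq3$.
\end{proposition}

\begin{proof}
A conformal Killing field is determined by its $2$-jet at a point. For every $i$, this embeds $H^0$ equivariantly in $\RR^4\oplus\mathfrak{co}(4)\oplus\RR^4$, as a representation of $T_i$. The weights of that space are $\pm(1,0)$ and $\pm(0,1)$, twice each, $(\pm1,\pm1)$, once each, and $(0,0)$, three times. The last two kinds occur in $\mathfrak{co}(4)$. In particular, $H^0_m=0$ unless $m$ is zero or small.

Let $m$ be small, so that $I(m)=3-\ell$ and $\dim H^0_m\geq3-\ell$. The list of weights gives $\dim H^0_m\le2$. It gives $\dim H^0_m\le1$ if $\ell\geq2$, since then $(a_i,a_{i+1})=(1,1)$ for some $i$. This settles the cases $\ell=1,2$.

Suppose $\ell\ge3$, say $a_{i-1}=a_i=a_{i+1}=1$, and let $0\ne Y\in H^0_m$. Then $Y$ vanishes at $x_i$, and its derivative there is a nonzero root vector of $\Lambda^2_+\cong\mathfrak{su}(2)$. So $[Y,\overline Y]$ has weight zero, and its derivative at $x_i$ is a nonzero multiple of the derivative of the field generated by $v_i+v_{i+1}$. A field of weight zero is determined by its derivative at a vertex. Hence $[Y,\overline Y]$ is a nonzero multiple of $v_i+v_{i+1}$. The same argument at $x_{i-1}$ shows that it is a multiple of $v_{i-1}+v_i$. Both vectors pair with $m$ to give $2$, so $v_{i-1}=v_{i+1}$. This is impossible, and so $H^0_m=0$.

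Finally, $2\le\dim H^0_0\le3$, and for $n=2$ we have $I(0)=3$. Suppose $\dim H^0_0=3$. Then there is a $T$-invariant conformal Killing field whose derivative at $x$ is the identity. Its flow $\Phi_s$ fixes every vertex. Write $\Phi_s^*g_X=h^2g_X$. Both metrics are scalar-flat, so $h$ is harmonic on $X$, and $h\to e^{-s}$ at infinity. By the maximum principle, $h\equiv e^{-s}$. A homothety that is not an isometry cannot fix two points, so $X$ contains only one vertex and $n=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Propositions~\ref{eqindex} and~\ref{H0} give
\[
\dim H^1_m=\dim H^0_m-I(m)=\mu(m)
\]
for every $m$. If $n\geq4$, every small weight has $\ell\ge3$, so $H^0=\ft$. The dimension of a generic orbit in a representation of a torus is the rank of its set of weights. Since $H^2=0$, the formula for $\dim\mathcal M_g$ follows.
\end{proof}

\section{Moduli of Calderbank--Singer spaces}\label{sec6}

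\begin{proof}[Proof of Theorem \ref{CSthm}]
The normals are those of the minimal resolution. Index them as $v_0,\dots,v_{k+1}$. Consecutive ones form bases of $\Lambda$, and
\[
v_{j-1}+v_{j+1}=e_jv_j,\qquad 1\le j\le k .
\]
Since $q>1$, we have $k\ge2$. Thus $n=k+2\ge4$ and $H^0=\ft$.

Since $q<p-1$, some $e_j$ is at least $3$. Define weights $m$ and $m'$ by prescribing $(a_{j-1},a_j,a_{j+1})$ to be
\[
(1,1,e_j-1)\qquad\text{and}\qquad(e_j-1,1,1)
\]
respectively. These weights are linearly independent. For each of them, $a_j$ lies in a run of length at least $2$ that is adjacent to a term exceeding $1$. By Theorem~\ref{weights}, both occur in $H^1\otimes\CC$. So $T$ acts with finite kernel, and
\[
\dim\mathcal M_g=\dim H^1-2=-\Ind(M,g).
\]

The orbifold $M$ has $\chi=k+2$ and $\tau=-k$. Its only singular point has group $\overline{\Gamma}_{(q,p)}$, for which $\kappa=-6$ and $\rho=-4-4\sum(e_i-3)$. Theorem~\ref{main} gives $\Ind(M,g)=5k+5-\sum4e_i$, in agreement with \cite{LV15}.
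\end{proof}

\section{Moduli of weighted projective spaces}\label{sec7}

\subsection{Proof of Theorem \ref{WPthm}}
Apostolov and Rollin showed that, for weights with no common factor, the Bochner--K\"ahler metric is conformal on the complement of $[1,0,0]$ to a toric ALE scalar-flat K\"ahler metric \cite[Theorem 2]{AR}. Hence $\overline{\CP}{}^2_{(r,q,p)}$ is a Joyce orbifold with $n=3$. In particular $H^2=0$. (This vanishing is stated, with a different argument, in \cite{LV15}.)

Here $\Lambda=\ZZ^3/\ZZ(r,q,p)$. If $w_0,w_1,w_2$ are the images of the standard basis, then $rw_0+qw_1+pw_2=0$, and the vectors $v_i$ are $w_0,-w_2,w_1,-w_0,w_2,-w_1$ in cyclic order. A weight is an integer triple $m=(b_0,b_1,b_2)$ with $rb_0+qb_1+pb_2=0$, and its sequence is
\[
b_0,\ -b_2,\ b_1,\ -b_0,\ b_2,\ -b_1 .
\]
A small weight with $\ell=2$ would force two of $r,q,p$ to be equal. So $H^0=\ft$ by Proposition~\ref{H0}.

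We have $\mu(0)=0$. For $m\ne0$, the block of positive terms has length at most $3$. By \eqref{value}, $\mu(m)=0$ unless this block has the form $(a,1,b)$, and in that case
\[
\mu(m)=[a\ge2]+[b\ge2].
\]
Such a block expresses one of $r,q,p$ as a combination of the other two with positive coefficients $a$ and $b$, so that one must be $p$. Thus the weights of $H^1\otimes\CC$ are the triples $\pm(a,b,-1)$, where $(a,b)$ solves \eqref{frob}, with multiplicity $[a\ge2]+[b\ge2]$. It follows that $\dim H^1=2(2D-\epsilon)$.

If $p=q+r$, the only solution is $(1,1)$, and $H^1=0$. Otherwise every solution gives a weight of positive multiplicity. Any two of the triples $(a,b,-1)$ are linearly independent, so the weights have rank $\min(D,2)$. This gives the formula for $\dim\mathcal M_g$. Finally, when $p\neq q+r$, we have $\epsilon\le\min(D,2)$, so the dimension is positive whenever $D\geq1$.\qed

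\subsection{Final remarks}
The proof just given does not use Theorem~\ref{main}, so it provides a check on that theorem for non-isolated singularities. Take the weights $(1,2,6)$. The singular set is the sphere $\{z_0=0\}$. It consists of an open disc $F$, with $n_F=2$ and $F\cdot F=-\frac13$, and one point with group generated by $\diag(\zeta,\zeta^{-2})$, where $\zeta=e^{\pi i/3}$. For this group $\kappa=-6$ and $\rho=4(-1+\frac16)=-\frac{10}3$. So \eqref{mainformula} gives
\[
\Ind=8+(-4-6)+\tfrac43-\tfrac{10}3=-4 .
\]
On the other hand, $D=2$ and $\epsilon=1$, so Theorem~\ref{WPthm} gives $\Ind=2-6=-4$.

The index formula of \cite{LV15} for weighted projective planes splits into two cases according to an inequality between fractional parts. Comparison with Theorem~\ref{WPthm} shows that the two cases are $D=\lfloor p/qr\rfloor$ and $D=\lfloor p/qr\rfloor+1$.

Theorem~\ref{main} covers all compact anti-self-dual orbifolds. It does not address edge-cone metrics whose cone angle is not of the form $2\pi/p$, for which an index formula is conjectured in \cite{LV13}.

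\end{document}
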